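\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\Ga{\Gamma}\def\Z{\mathbb Z}\def\F{\mathbb F}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\BB{\mathcal B}\def\CC{\mathcal C}\def\DD{\mathcal D}\def\UU{\mathcal U}
\def\one{\mathbf 1}\def\St{{\rm St}}\def\Aut{{\rm Aut}}\def\tr{{\rm tr}}
\def\PSL{{\rm PSL}}\def\PGL{{\rm PGL}}\def\SL{{\rm SL}}\def\PG{{\rm PG}}

\begin{document}
\title{Cores of vertex-transitive graphs of order a product of two distinct primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The core of a graph is its smallest retract. Rotheram and Zhou described the cores of the imprimitive symmetric graphs of order $pq$, where $p<q$ are primes. We remove both hypotheses and treat all vertex-transitive graphs of order $pq$. If the core is neither complete nor the whole graph, then the graph is a metacirculant, and its core is a quotient graph or the subgraph induced by a block. In particular, a vertex-primitive graph of order $pq$ is a core or has a complete core. For each family we give necessary and sufficient conditions for each possible core. One entry of the earlier classification is corrected.
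\end{abstract}

\section{Introduction}

Graphs are finite and simple, and have at least one edge unless they arise as subgraphs or quotients. We write $\Ga\to\Psi$ when there is a homomorphism from $\Ga$ to $\Psi$. The preimages of vertices under a homomorphism are its \emph{fibres}. A \emph{core} is a graph all of whose endomorphisms are automorphisms. Every graph $\Ga$ retracts onto a core $\Ga^*$, unique up to isomorphism, and two graphs have isomorphic cores exactly when each maps to the other. The core $\Ga^*$ is complete if and only if the clique number $\omega(\Ga)$ equals the chromatic number $\chi(\Ga)$.

The core of a vertex-transitive graph $\Ga$ is vertex-transitive, and its order divides that of $\Ga$ \cite[Theorems 3.7, 3.9]{HT}. So nothing happens at prime order, and order $pq$ is a natural next case. Rotheram and Zhou \cite{RZ} dealt with the graphs of this order that are both symmetric (arc-transitive) and imprimitive. Rank-three graphs \cite{CK}, distance-transitive graphs \cite{GR} and strongly regular graphs \cite{Ro} of any order are cores or have complete cores. Soicher \cite{So} determined by computer which primitive groups of degree at most $624$ preserve a non-complete graph with a complete core.

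In this paper we assume vertex-transitivity only. The families in Table~\ref{tab} are defined in Theorem~\ref{class}. We write $\Ga[D]$ for the subgraph induced by $D$, and $\Ga/\DD$ for the graph on a partition $\DD$ in which two parts are adjacent when some edge joins them.

\begin{theorem}\label{main}
Let $p<q$ be primes. Every vertex-transitive graph $\Ga$ of order $pq$ belongs to a family in Table~\ref{tab}. If $\Ga$ satisfies a condition listed for its family, then $\Ga^*$ is the graph shown in that row. If it satisfies none of them, then $\Ga$ is a core.
\end{theorem}

\begin{table}[ht]\centering\small
\begin{tabular}{c|p{5.1cm}|c|p{7cm}}\hline
Row&Family&$\Ga^*$&Condition\\\hline
1&Metacirculants, with group $G$&$\Ga[D]$&$D$ is a nontrivial block of $G$ and $\Ga\to\Ga[D]$\\\hline
2&Metacirculants, with group $G$&$\Ga/\DD$&$\DD$ is a nontrivial block system of $G$ with independent blocks, and one can choose a vertex in each block so that adjacent blocks receive adjacent vertices\\\hline
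3&Metacirculants, with $G$ nonabelian of order $pq$&$K_n$&$\omega(\Ga)=\chi(\Ga)=n\in\{p,q\}$\\\hline
4&Maru\v si\v c--Scapellato graphs $\Ga(a,p,S,U)$, $0<|U|<p$&$K_q$&$q=(p-1)^2+1$, $S=\emptyset$ and $|U|=p-1$\\\hline
5&$A_7$ on triples&$K_7$&triples are adjacent exactly when they share one point\\\hline
6&$\PSL(2,q)$ on pairs, $q=2p-1>13$&$K_q$&intersecting pairs are adjacent, and $K_{q+1}$ has a $1$-factorisation whose factors are independent in $\Ga$\\\hline
7&$\PSL(2,13)$ of degree $91$; $\PSL(2,61)$ on the cosets of $A_5$&$K_n$&$\omega(\Ga)=\chi(\Ga)=n\in\{p,q\}$\\\hline
8&$\PSL(2,p^2)$; $M_{22}$; $\Omega^\pm(2d,2)$ with $pq\ne35$&$\Ga$&always\\\hline
\end{tabular}
\caption{Vertex-transitive graphs of order $pq$ and their cores.}\label{tab}
\end{table}

\begin{corollary}\label{cor}
If $\Ga^*$ is neither $\Ga$ nor complete, then $\Ga$ is a metacirculant, and either the copies of $\Ga^*$ partition $V(\Ga)$ or all homomorphisms $\Ga\to\Ga^*$ have the same fibres. In particular, a vertex-primitive graph of order $pq$ is a core or has a complete core.
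\end{corollary}

Rows 1 and 2 extend the description of symmetric circulants in \cite[Table 1]{RZ}. As in that table, some rows give a criterion rather than a list. The content of rows 3 and 7 is that no other proper core occurs; we do not list the graphs in them with $\omega=\chi$. Example~\ref{ex} shows that row 3 cannot be absorbed into rows 1 and 2. Row 7 concerns only the orders $91$ and $1891$, and a sporadic example of order $91$ appears in \cite{So}.

Row 4 corrects \cite[Table 2, row 8]{RZ}. There the core of $\Ga(a,p,\emptyset,\{0\})$ is given as $K_p$ when $q=(p-1)^2+1$ and $p\ge5$. These graphs are in fact cores. The argument in \cite{RZ} uses a $p$-colouring of the collinearity graph of the symplectic quadrangle $W(p-1)$. Such a colouring would be a partition into ovoids, and none exists.

The proof rests on the classification of vertex-transitive graphs of order $pq$, and hence on that of the finite simple groups. We study the pair formed by a copy of the core and a fibre, mainly through characters and congruences. No computer calculation is used beyond what enters the cited results.

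\section{Preliminaries}

A graph is \emph{$G$-invariant} if $G$ acts on it by automorphisms. The following is due to Maru\v si\v c and Scapellato \cite{MS}; see also \cite{PX}. The list in (c) is the corrected one of \cite[Table 3]{DKM}; see also \cite{DHKM}.

\begin{theorem}\label{class}
A vertex-transitive graph of order $pq$, with $p<q$ primes, is $G$-invariant for one of the following transitive groups.
\begin{itemize}
\item[\rm(a)] \emph{(Metacirculants.)} $G=\langle\rho,\sigma\rangle$ on $\Z_p\times\Z_q$, where $\rho(i,x)=(i,x+1)$, $\sigma(i,x)=(i+1,\alpha x)$, and the order of $\alpha\in\Z_q^*$ is a power of $p$ (possibly $1$).
\item[\rm(b)] \emph{(Maru\v si\v c--Scapellato graphs.)} $G=\SL(2,r)$ on $(\F_r^2\setminus0)/Z$, where $q=r+1\ge5$ is a Fermat prime and $Z$ has index $p$ in $\F_r^*$.
\item[\rm(c)] $\Omega^\pm(2d,2)$ on singular points; $M_{22}$ on $77$ points; $A_7$ on triples; $\PSL(2,p^2)$ on the cosets of $\PGL(2,p)$, with $p\ge5$ and $q=(p^2+1)/2$; $\PSL(2,q)$ on pairs of points of $\PG(1,q)$, with $q=2p-1\ge13$; $\PSL(2,13)$ on the cosets of $A_4$; or $\PSL(2,61)$ on the cosets of $A_5$.
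\end{itemize}
\end{theorem}

A vertex-transitive graph of prime order $n$ is a circulant and a core. If it is not complete, then by Burnside's theorem its automorphisms are the maps $t\mapsto ht+c$, with $c\in\Z_n$ and $h$ in a proper subgroup $H$ of $\Z_n^*$. We write $\zeta_n$ for a primitive complex $n$th root of unity. Standard facts on the characters of $\SL(2,r)$ can be found in \cite{Bo}, and $\St$ denotes the Steinberg character.

Let $G$ be transitive on a set $V$ of size $pq$, and let $\Ga$ be a $G$-invariant graph that is not a core. Then $X=\Ga^*$ has order $p$ or $q$. A \emph{copy} is a subset of $V$ inducing a graph isomorphic to $X$. A \emph{fibre} will mean a fibre of some homomorphism $\Ga\to X$. Every such homomorphism restricts to an isomorphism on every copy. Hence a copy and a fibre form, in some order, a \emph{complementary pair} $(A,B)$:
\[|A|=p,\qquad |B|=q,\qquad |gA\cap B|=1\quad\text{for all }g\in G.\]
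In such a pair no $G$-orbit of $2$-subsets has a member in $A$ and a member in $B$.

For $S\subseteq V$, let $M(S)$ be the submodule of $\C^V$ generated by $\one_S-|S|/|V|$. An irreducible character \emph{occurs in $S$} if it is a constituent of $M(S)$; its Galois conjugates then occur as well. For a complementary pair, $M(A)\perp M(B)$. Thus \emph{a character of multiplicity one in $\C^V$ cannot occur in both $A$ and $B$}. This is Delsarte's design orthogonality, which is used in the same way in synchronisation theory \cite{ACS,BGLR}.

\begin{lemma}\label{field}
Let $\UU$ be the sum of the modules $M(F)$ over all fibres $F$.
\begin{itemize}
\item[\rm(a)] There is a $G$-endomorphism $T$ of $\UU$ such that $(Tu)|_K=N_K(u|_K)$ for every copy $K$, where $N_K$ is the adjacency operator of $\Ga[K]$.
\item[\rm(b)] Suppose that $X$ has order $n$ and is not complete. Its eigenvalues generate a real subfield $L\ne\Q$ of $\Q(\zeta_n)$. For every irreducible character $\psi$, the degree $[L(\psi):\Q(\psi)]$ divides the multiplicity of $\psi$ in $\UU$.
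\end{itemize}
\end{lemma}
\begin{proof}
(a) The space $\UU$ is spanned by the functions $v\circ\phi$, where $\phi:\Ga\to X$ is a homomorphism and $v\in\C^{V(X)}$ has sum zero. The function $(N_Xv)\circ\phi$ has the required restriction to each copy. The copies cover $V$ and are permuted by $G$. So $v\circ\phi\mapsto(N_Xv)\circ\phi$ extends to a well-defined linear map commuting with $G$.

(b) Let $S$ be the connection set of $X$. The eigenvalues $\sum_{s\in S}\zeta_n^{js}$, $j\ne0$, are real and Galois conjugate. They are irrational since $\emptyset\ne S\ne\Z_n^*$. The operator $T$ is defined over $\Q$ and is annihilated by their minimal polynomial. So its characteristic polynomial on the multiplicity space of $\psi$ has coefficients in $\Q(\psi)$, and every irreducible factor of it has degree $[L(\psi):\Q(\psi)]$.
\end{proof}

\section{Cores of metacirculants}

In this section $G$ is as in Theorem~\ref{class}(a). Let $\BB$ be the block system formed by the sets $\{i\}\times\Z_q$, and $\CC$ the one formed by the sets $\Z_p\times\{x\}$. The group $G$ is nonabelian of order $pq$ exactly when $\alpha$ has order $p$.

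\subsection{Complementary pairs}

The case $\alpha=1$ of the next lemma is a special case of R\'edei's theorem on factorisations of abelian groups.

\begin{lemma}\label{fact}
Let $(A,B)$ be a complementary pair. Then $A=\{(i,a_i):i\in\Z_p\}$ for some $a_i\in\Z_q$. If $\alpha$ does not have order $p$, then $A\in\CC$ or $B\in\BB$.
\end{lemma}
\begin{proof}
Write $A=\bigcup\{i\}\times A_i$ and $B=\bigcup\{i\}\times B_i$. Averaging over $\langle\rho\rangle$ gives $\sum_i|A_{i-j}||B_i|=q$ for all $j$. As $p\nmid q$, we have $\sum_i|B_i|\zeta_p^{-i}\ne0$. Hence $\sum_i|A_i|\zeta_p^i=0$, and so $|A_i|=1$ for all $i$.

For each $j\in\Z$ the sets $B_i-\alpha^ja_{i-j}$ partition $\Z_q$. With $\beta_i=\sum_{x\in B_i}\zeta_q^x$ this gives
\begin{equation}\label{tile}
\sum_i\beta_i\,\zeta_q^{-\alpha^ja_{i-j}}=0.
\end{equation}

Let $\alpha=1$. Then \eqref{tile} is a convolution on $\Z_p$. The $p$th cyclotomic polynomial is irreducible over $\Q(\zeta_q)$, so $a_i$ or $\beta_i$ is independent of $i$. In the first case $A\in\CC$. In the second, the functions $\one_{B_i}$ differ by constants but are not all equal. So some $B_i$ is $\Z_q$, and $B\in\BB$.

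Let $\alpha^p\ne1$, so that $\alpha^p$ has order at least $p$. Fix $j$, and group the indices $i$ according to the value of $a_{i-j}$. Apply \eqref{tile} to $j,j+p,\dots,j+(p-1)p$. By Chebotarev's theorem, every minor of the matrix $(\zeta_q^{xy})$ is nonzero, so the $\beta_i$ sum to zero in each group. The sets $B_i$ in one group are disjoint, and so their union is $\emptyset$ or $\Z_q$. As $|B|=q$, all indices with $B_i\ne\emptyset$ lie in one group. This holds for every $j$. If there are two such indices, it follows that $a_i$ is constant. If there is only one, then $B\in\BB$.
\end{proof}

\subsection{Blocks and quotients}

\begin{theorem}\label{meta}
Suppose that $\Ga$ is not a core. If $\alpha$ has order $p$, suppose also that $\Ga^*$ is not complete. Then either the copies partition $V$, or all homomorphisms $\Ga\to\Ga^*$ have the same fibres.
\end{theorem}
\begin{proof}
If $\alpha$ does not have order $p$, apply Lemma~\ref{fact} to each copy and each fibre. Either all copies are blocks of one of $\BB,\CC$, or all fibres are blocks of the other. So assume that $\alpha$ has order $p$. Since $X=\Ga^*$ is not complete, $q\ge5$, and so $p\le(q-1)/2$.

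\medskip\noindent\textsf{Case 1: $X$ has order $q$.}
We may assume that some copy $K$ is not in $\BB$. Identify $X$ with a circulant on $\F_q$. Let $E$ be the space of functions $V\to\F_q$ whose composite with every homomorphism $X\to\Ga$ is affine. It is $G$-invariant and contains every homomorphism $\Ga\to X$. The operator $\Delta u=u\circ\rho-u$ is nilpotent on $E$.

If $u\in E$ and $\Delta u=0$, then $u$ depends only on $i$. It takes fewer than $q$ values, and so is constant on every copy. Applying this to the copies $\sigma^jK$ shows that $u$ is constant. Therefore $E$ contains a function $g$ with $\Delta g=1$, and $\ker\Delta^2=\langle1,g\rangle$. The level sets of $g$ have size $p$, so $g$ is an affine coordinate on $K$.

Suppose that $E\ne\langle1,g\rangle$. Then $\Delta^2u=1$ for some $u\in E$. After subtracting a multiple of $g$, we have $u=g^2/2+e(i)$ for some function $e$. On $K$ the function $e(i)$ is thus a quadratic polynomial in $g$. It takes $(q+1)/2>p$ values, which is impossible. Hence $E=\langle1,g\rangle$, and every homomorphism $\Ga\to X$ has the level sets of $g$ as its fibres.

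\medskip\noindent\textsf{Case 2: $X$ has order $p$.}
Every copy is a transversal of $\BB$. For a fibre $F$, the average of $\one_F-1/p$ over $\langle\rho\rangle$ is a nonzero rational function of $i$. Its translates span all functions of $i$ with sum zero, so these functions lie in $\UU$. The operator $T$ of Lemma~\ref{field} preserves this space and commutes with $\sigma$. Consequently the first coordinate carries all copies onto one and the same circulant on $\F_p$. We identify $X$ with this circulant. Its multiplier group $H$ has order $s\le(p-1)/2$.

We may assume that some homomorphism $\phi:\Ga\to X$ is not constant on all blocks of $\BB$. Let $\{(i,a_i)\}$ and $\{(i,a_i')\}$ be copies, and put $d_i=a_i-a_i'$. It suffices to prove that $d_i$ is constant. Translates of copies are copies, so
\[\phi(i,a_i+x)=h_xi+c_x,\qquad\phi(i,a'_i+x)=h'_xi+c'_x,\qquad h_x,h'_x\in H.\]
Let $\xi\in\overline{\F}_p$ have order $q$. Write $h_xt+c_x=\sum_{m\in\Z_q}F_m(t)\xi^{mx}$, where $F_m\in\overline{\F}_p[t]$ has degree at most one, and define $F'_m$ similarly. Then
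\begin{equation}\label{ratio}
F_m(i)=\xi^{md_i}F'_m(i)\qquad(i\in\F_p).
\end{equation}
Let $\Sigma=\{m:F_m\ne0\}=\{m:F'_m\ne0\}$. By the choice of $\phi$, there is a nonzero $m_0\in\Sigma$.

We claim that $F_{m_0}/F'_{m_0}$ is constant. Otherwise, after interchanging the two copies if necessary, there is $\gamma\in\overline{\F}_p$ such that $m_0$ belongs to
\[\Sigma_\gamma=\{m\in\Sigma:F_m(\gamma)=0\ne F'_m(\gamma)\}.\]
Suppose that $m_1+\dots+m_s=n_1+\dots+n_s$, with all $m_l\in\Sigma_\gamma$ and all $n_l\in\Sigma$. By \eqref{ratio},
\[\prod_lF_{m_l}F'_{n_l}=\prod_lF'_{m_l}F_{n_l}\]
on $\F_p$. Since $2s<p$, this is an identity of polynomials. Comparing orders of vanishing at $\gamma$ shows that all $n_l\in\Sigma_\gamma$. Also $m_1+\dots+m_s\ne0$, for otherwise $\prod F_{m_l}=\prod F'_{m_l}$, which fails at $\gamma$.

Let $k_x$ be the part of the Fourier expansion of $h_x$ with frequencies in $\Sigma_\gamma$. It is not identically zero, because $F_{m_0}$ has degree one. We have just shown that at any sum of $s$ elements of $\Sigma_\gamma$ the functions $k^s$ and $h^s$ have the same Fourier coefficient, and that this frequency is nonzero. As $h^s=1$, all coefficients of $k^s$ vanish. This contradiction proves the claim.

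By \eqref{ratio}, $d_i$ is now constant except possibly at one index $i_0$. Suppose that there is an exception. After a translation, the two copies differ only in block $i_0$. Two affine maps that agree at $p-1$ points are equal, so $\phi(i_0,a_{i_0}+x)=\phi(i_0,a'_{i_0}+x)$ for all $x$. Thus $\phi$ is constant on block $i_0$. The images of the two copies under powers of $\sigma$ show likewise that $\phi$ is constant on every block, a contradiction.
\end{proof}

\subsection{A complete core that does not come from blocks}

\begin{example}\label{ex}
Let $p=7$ and let $q=4^7-3^7=14197$, which is prime. Take $\alpha=4/3$, of order $7$, and put $b_i=4^i3^{6-i}$ for $0\le i\le6$. Then $\sum b_i=q$, and $b_{i+1}\equiv\alpha b_i\pmod q$ with indices modulo $7$. Regard $(i,x)$ as the arc $\{x,\dots,x+b_i-1\}$ of the cycle $\Z_q$. The group $G$ maps consecutive arcs to consecutive arcs.

Let $A$ consist of seven consecutive arcs with indices $0,1,3,2,6,4,5$, in this order. Every $gA$ partitions the cycle. Join two distinct arcs unless they lie in a common $gA$, or are consecutive and of the same length. The resulting graph $\Ga$ is $G$-invariant. The $q$ arcs containing $0$ form a clique $B$, and the translates of $A$ form a $q$-colouring. So $\Ga^*=K_q$.

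No block of $\BB$ is a clique, so row 1 does not apply. The blocks of size $7$ are the sets $D=\{(i,u+vb_i):i\in\Z_7\}$. Suppose that one of them is independent. Every translate of $D$ then meets $B$ exactly once, so the arcs of $D$ partition the cycle. If arc $j$ follows arc $i$, then $v+1=v\alpha^{j-i}$, so $j-i$ is a constant $l$. The arcs of $D$ with indices $0$ and $2l$ lie in some $gA$, and the gap between them has length $b_l$. The $b_i$ have distinct subset sums, since $4/3$ is not a root of a nonzero polynomial with coefficients $0,\pm1$. So $A$ has three consecutive arcs whose indices are in arithmetic progression. But the successive differences of its indices are, cyclically, $1,2,6,4,5,1,2$. Hence row 2 does not apply either.
\end{example}

\section{Cores of Maru\v si\v c--Scapellato graphs}

Let $G$, $r$ and $Z$ be as in Theorem~\ref{class}(b). Then $r=2^a=k^2$ with $k$ even. The points of $\PG(1,r)$ divide $V$ into $q$ blocks of size $p$. For $u\in\F_r^*/Z$, let $R_u$ be the graph in which $vZ$ and $wZ$ are adjacent when $\det(v,w)\in u$. A $G$-invariant graph consists of a circulant on each block, with connection set $S$ say, together with the graphs $R_u$ for $u$ in a set $U$. Up to a labelling of $\F_r^*/Z$ by $\Z_p$, this is the graph $\Ga(a,p,S,U)$ of \cite{RZ}.

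An \emph{ovoid} of the symplectic quadrangle $W(k)$ is a set of $k^2+1$ pairwise non-collinear points. A \emph{spread} is a partition of the points into lines. For even $k$ the quadrangle $W(k)$ is self-dual and has an ovoid \cite{PT}. Butler \cite{Bu} proved that, for even $k$, any two ovoids of $W(k)$ meet in an odd number of points. By duality, any two spreads share a line.

\begin{theorem}\label{ms}
Let $0<|U|<p$. If $p=k+1$, $S=\emptyset$ and $|U|=p-1$, then $\Ga^*=K_q$. In every other case $\Ga$ is a core.
\end{theorem}
\begin{proof}
In $R_u$ a vertex has one neighbour in each other block. Two distinct vertices have $(r-1)/p$ common neighbours if they lie in different blocks, and none otherwise. Hence $R_u$ has eigenvalues $r$ and $-1$ on the functions that are constant on blocks, and $R_u^2=r$ on the functions with zero block sums. Hoffman's bound shows that an independent set has at most $pq/(k+1)$ vertices.

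Suppose that $R_u$ has an independent set $B$ of size $q$. Since $p$ divides $k^2-1$, we must have $p=k+1$, and the bound is attained. So $x=\one_B-1/p$ satisfies $R_ux=-kx$, and $B$ meets each block once. There is only one such $u$ for a given $B$. Indeed, for $u'\ne u$ we have $R_{u'}=R_u\Pi$, where $\Pi$ is induced by a scalar and is transitive on each block. Thus $R_{u'}x=R_ux$ would give $\Pi x=x$, which is false.

When $p=k+1$ we have $Z=\F_k^*$, so $V$ is the point set of $\PG(3,k)$. For $\lambda\in u$, the form ${\rm Tr}_{\F_r/\F_k}(\lambda^{-1}\det(v,w))$ defines a quadrangle $W_u\cong W(k)$. Two points are collinear in $W_u$ exactly when they lie in one block or are adjacent in $R_u$. The blocks therefore form a spread, and a set $B$ as above is an ovoid.

If $\Ga^*$ had order $p$, two fibres of a retraction would be disjoint ovoids of $W_u$ for $u\in U$. This contradicts Butler's theorem.

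Suppose that $\Ga^*$ has order $q$. The functions that are constant on blocks afford $1+\St$. The character $\St$ has multiplicity one in $\C^V$, since a block stabiliser has two orbits on $V$. It occurs in every fibre, because $p$ vertices cannot be spread evenly over $q$ blocks. As $\St$ is rational, Lemma~\ref{field} gives $\Ga^*=K_q$. A $q$-clique is independent in $R_u$ for every $u\notin U$. So $p=k+1$, and there is exactly one such $u$. The colour classes of a $q$-colouring are sets of $k+1$ pairwise collinear points of $W_u$, that is, lines. They form a spread, so one of them is a block. Hence $S=\emptyset$.

Conversely, under the stated conditions the blocks form a $q$-colouring, and an ovoid of $W_u$, where $u\notin U$, is a $q$-clique.
\end{proof}

\section{Cores of the remaining primitive graphs}

\subsection{Groups of small rank}

\begin{theorem}\label{small}
Let $G$ be $\Omega^\pm(2d,2)$, $M_{22}$ or $A_7$, acting as in Theorem~\ref{class}(c). The only $G$-invariant graph that is not a core is the graph on the triples of a $7$-set in which triples are adjacent when they share exactly one point. Its core is $K_7$.
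\end{theorem}
\begin{proof}
A proper core is complete. For the first two groups, which have rank three, this is \cite{CK}. For $A_7$ it follows from Lemma~\ref{field}, since the permutation character is a sum of distinct rational characters. So a graph that is not a core, and also its complement, has $\omega\alpha=pq$ and $\{\omega,\alpha\}=\{p,q\}$, where $\alpha$ is the independence number.

This excludes $M_{22}$, whose graph of valency $16$ is triangle-free. For the collinearity graph of $\Omega^\pm(2d,2)$ we would need $\alpha=2^{d-1}+1$ in the plus case and $\alpha=2^d+1$ in the minus case. Pairwise non-orthogonal vectors have Gram matrix $J-I$ over $\F_2$, so $\alpha\le2d+1$. The only surviving order of the form $pq$ is $35$. There $G\cong A_8$ contains $A_7$ acting on triples.

For $A_7$, let $I\subset\{0,1,2\}$ be the set of intersection sizes giving adjacency. The graph with $I=\{0\}$ is triangle-free, so it and its complement are cores.

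If $I=\{2\}$ or $\{0,2\}$, a Fano plane is independent, so a proper core would be $K_5$. The colour classes would be five disjoint Fano planes, whereas at most two exist (Cayley).

If $I=\{1\}$ or $\{0,1\}$, a Fano plane is a clique, so a proper core would be $K_7$. For $I=\{0,1\}$ each colour class would consist of the five triples containing some pair. These seven pairs would be disjoint, which is impossible. For $I=\{1\}$, take each line of a Fano plane together with the four triples disjoint from it. This gives a $7$-colouring.
\end{proof}

\subsection{The group $\PSL(2,p^2)$}

The association scheme of this action is known \cite{BHS}, but we derive the few facts that we need. The congruence in Step 1 below is in the spirit of Ball's $1\bmod p$ theorem for ovoids \cite{Ba}.

\begin{theorem}\label{circ}
Let $p\ge5$ and $q=(p^2+1)/2$ be primes. Then $G=\PSL(2,p^2)$, acting on the cosets of $\PGL(2,p)$, has no complementary pair. Hence every $G$-invariant graph is a core.
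\end{theorem}
\begin{proof}
Put $\F=\F_{p^2}$. The vertices are the $G$-images of the subline $\PG(1,p)$ of $\PG(1,\F)$; we call them \emph{circles}. Two circles are \emph{secant} if they share exactly two points. Let $Z=\{\lambda\in\F^*:\lambda^2\in\F_p\}$ and $\Lambda=\F^*/Z$, a cyclic group of order $(p+1)/2$. A circle is represented by an $\F_p$-subspace $C=g\F_p^2$ with $g\in\SL(2,\F)$, unique up to a factor in $Z$.

If $P$ is a common point of $C$ and $C'$, define $t_P(C,C')\in\Lambda$ by $C'\cap P=t_P(C\cap P)$. Choose a basis $e_1,e_2$ of $C$ of determinant $1$ with $e_1\in P$. Then $C'=\langle\lambda e_1,\lambda^{-1}e_2+\kappa e_1\rangle$, where $\lambda$ represents $t_P$. The circles are secant exactly when $\lambda\notin Z$, and then we can choose $e_2$ so that $\kappa=0$. In that case the value at the second common point is $t_P^{-1}$, and $t_P$ determines the $G$-orbit of $(C,C')$.

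\medskip\noindent\textsf{The permutation character.}
For a character $\mu$ of $\F^*$, let $I(\mu)$ be the principal series module of functions $y$ on $\F^2\setminus0$ with $y(\lambda v)=\mu(\lambda)y(v)$. Inner products are summed over projective points. For a character $\theta$ of $\Lambda$, let $u_C^\theta\in I(\theta)$ be $1$ on $C\setminus0$ and $0$ off the circle. Then $\langle u_C^\theta,u_{C'}^\theta\rangle=\sum_P\theta(t_P(C,C'))$.

Let $h_C$ be the Hermitian form vanishing on $C$, transported by $\SL(2,\F)$ from a fixed one; it is defined up to sign. For a nontrivial character $\psi$ of $\F_p^*/\{\pm1\}$, put $w_C^\psi=\psi\circ h_C\in I(\psi\circ{\rm Norm})$, with $\psi(0)=0$. It has squared norm $p^2-p$. A nonzero Hermitian form has $p+1$ zeros if it is nondegenerate, and one zero otherwise. So for $C\ne C'$ we have $\langle w_C^\psi,w_{C'}^\psi\rangle=-p\sum\psi(\lambda)$, summed over the at most two $\lambda\in\F_p^*$ for which $h_C-\lambda h_{C'}$ is degenerate. Thus
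\begin{equation}\label{herm}
|\langle w_C^\psi,w_{C'}^\psi\rangle|\le2p,\qquad\text{and }\langle w_C^\psi,w_{C'}^\psi\rangle=0\text{ for secant circles.}
\end{equation}

The maps $C\mapsto u_C^\theta$ and $C\mapsto w_C^\psi$ are equivariant and nonzero. The trivial $\theta$ contributes $1+\St$, of degree $2q$, to $\C^V$. The other $p-2$ characters $\theta,\psi$ give distinct characters of $\F^*$. An inverse pair contributes an irreducible constituent of degree $2q$, and a quadratic character contributes at least one of degree $q$. These constituents are inequivalent and their degrees add up to $pq$. So they exhaust $\C^V$, and each has multiplicity one.

For $\theta\ne1$, the Gram matrix of the $u_C^\theta$ is therefore a multiple of the projection onto the corresponding constituent. Taking traces, the multiple is $p(p+1)/2$, or $p(p+1)$ if $\theta$ is quadratic. Hence the sum of these Gram matrices over $\theta\ne1$ is $p(p+1)$ times the projection onto the sum of the $\theta$-constituents.

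For $S\subseteq V$ and $t\in\Lambda$, let $|S|\,m_S(t)$ be the number of triples $(C,C',P)$ with $C,C'\in S$ (possibly equal) and $t_P(C,C')=t$. Then
\[\widehat m_S(\theta):=\sum_tm_S(t)\theta(t)=\frac1{|S|}\Big\|\sum_{C\in S}u_C^\theta\Big\|^2\ge0.\]
Now let $(A,B)$ be a complementary pair. For $\theta\ne1$ we have $\widehat m_A(\theta)\widehat m_B(\theta)=0$. Also
\begin{equation}\label{mass}
m_A(1)\ge p+1,\qquad\sum_{t\ne1}m_A(t)=2s\le2(p-1),
\end{equation}
where $s$ is the average number of circles of $A$ secant to a given circle of $A$.

\medskip\noindent\textsf{Step 1: a faithful character occurs in $B$.}
Fix a prime above $p$ and the Teichm\"uller character $\tau$ of $\F^*$. Then $\theta_1=\tau^{2(p-1)}$ is a faithful character of $\Lambda$, and $y(x_1,x_2)=\tau(x_1x_2)^{p-1}$ lies in $I(\theta_1)$. If $C$ has basis $(a,b),(c,d)$ with $ad-bc=1$, then
\[\sum_{z,z'\in\F_p}(za+z'c)^{p-1}(zb+z'd)^{p-1}=\sum_{j=0}^{p-1}(ad)^j(bc)^{p-1-j}=(ad-bc)^{p-1}=1.\]
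So $\langle y,u_C^{\theta_1}\rangle\equiv-1$ for every $C$. Summing over $B$ gives $-q\not\equiv0$. Hence $\widehat m_B(\theta_1)\ne0$ and $\widehat m_A(\theta_1)=0$.

\medskip\noindent\textsf{Step 2: only $\theta$-constituents occur in $B$.}
Let $c_\theta(t)$ be the average of the Galois conjugates of $\theta(t)$. If $\theta(t)$ has order $e$, this is $\mu(e)/\varphi(e)$, with the M\"obius and Euler functions. So $c_\theta(t)\ge-1/2$ unless $\theta(t)=-1$, and $c_\theta(t)=0$ if $4\mid e$. Whenever $\widehat m_A(\theta)=0$, we have
\begin{equation}\label{gal}
\sum_tm_A(t)c_\theta(t)=0.
\end{equation}
Apply this to $\theta_1$. By \eqref{mass}, $\Lambda$ contains an involution $t_0$ with $m_A(t_0)>0$, and $2s\ge p+1$. The first fact gives $m_B(t_0)=0$. The second, with \eqref{herm}, gives
\[\Big\|\sum_{C\in A}w_C^\psi\Big\|^2\ge p\big(p^2-p-2p(p-1-s)\big)>0.\]
So every $\psi$-constituent occurs in $A$. So does $\St$, because $p(p+1)$ incidences cannot be spread evenly over $p^2+1$ points. None of these occurs in $B$.

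\medskip\noindent\textsf{Step 3: the contradiction.}
By Step 2, each point lies on $(p+1)/2$ circles of $B$, and
\[\widehat m_B(1)=\frac{(p+1)^2}2,\qquad\sum_{\theta\ne1}\widehat m_B(\theta)=\frac{p(p+1)}q\,\|\one_B-1/p\|^2=p^2-1.\]
Since $m_B(t_0)=0$, the characters with $\theta(t_0)=1$ carry half of the total, namely $(p+1)(3p-1)/4$. This exceeds $\widehat m_B(1)$, as $p>3$. So some $\theta\ne1$ has $\theta(t_0)=1$ and $\widehat m_A(\theta)=0$.

We claim that $c_\theta(t)+c_{\theta_1}(t)\ge-1$ for all $t$. If $\theta_1(t)=-1$, then $t=t_0$ and the sum is $0$. If $\theta(t)=-1$, then $4$ divides the order of $t$, and $c_{\theta_1}(t)=0$. Otherwise both terms are at least $-1/2$. Adding \eqref{gal} for $\theta$ and $\theta_1$ and using \eqref{mass} now gives $0\ge2(p+1)-2(p-1)$, which is false.
\end{proof}

\subsection{The group $\PSL(2,q)$ with $q=2p-1$}

In the three remaining actions $G=\PSL(2,q)$ with $q=2p-1\equiv1\pmod4$. A vertex stabiliser has order $q-1$, and its elements lie in split tori. The $(p-1)/2$ cuspidal characters have degree $q-1$, take values in $\Q(\zeta_p)$ and are Galois conjugate. On nonidentity split elements they vanish, while $\St$ takes the value $1$. So each cuspidal character has multiplicity one in $\C^V$, and $\St$ has multiplicity two.

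\begin{lemma}\label{cusp}
In a complementary pair $(A,B)$, every cuspidal character occurs in $A$ and none occurs in $B$. Moreover $\St$ occurs in $B$.
\end{lemma}
\begin{proof}
In characteristic $q$ the projective cover of the trivial module has dimension $q$ \cite[\S7]{Al}. Its character is therefore $1+\psi$ with $\psi$ cuspidal. Let $e$ be a corresponding primitive idempotent in the group algebra over a sufficiently large ring of $q$-adic integers. It annihilates all irreducible modules other than $1$ and $\psi$. If $\psi$ did not occur in $A$, then $e\one_A$ would be the constant $1/q$, which is not integral. The first sentence follows.

A Borel subgroup has an orbit $O$ on $V$ of size $qj$ with $0<j<p$. If $\St$ did not occur in $B$, then $|B\cap O|=qj/p$, which is not an integer.
\end{proof}

\begin{theorem}\label{spor}
Let $\Ga$ be $G$-invariant and not a core. If $\Ga^*$ has order $q$, or if $p\equiv3\pmod4$, then $\Ga^*$ is complete.
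\end{theorem}
\begin{proof}
Suppose not, and use Lemmas~\ref{field} and~\ref{cusp}. If $\Ga^*$ has order $q$, a cuspidal character has multiplicity one in $\UU$. Then $L\subseteq\Q(\zeta_p)\cap\Q(\zeta_q)=\Q$, a contradiction. If $\Ga^*$ has order $p$, then $\St$ has multiplicity one or two in $\UU$. So $L$ is a real quadratic subfield of $\Q(\zeta_p)$, and $p\equiv1\pmod4$.
\end{proof}

\subsection{The action on pairs}

Now let $G$ act on pairs, with $q>13$, so that $q\ge37$. Put $h=(q-1)/2$ and $d=h-2\ge16$, and let $\eta$ be the quadratic character of $\F_q$. A \emph{star} is the set of all $q$ pairs containing a given point.

\begin{theorem}\label{star}
In every complementary pair $(A,B)$, the set $B$ is a star.
\end{theorem}

We identify a pair with the binary quadratic form $\pm f$ of discriminant $Q(f)=1$ that vanishes on it. The vertices thus become points of the projective plane of binary quadratic forms. The stars are the sets of vertices on the tangents to the conic $Q=0$. For a vector $P\in\F_q^2\setminus0$ and $y\in\F_q$, let $O(P,y)=\{\pm f:f(P)=\pm y\}$. These sets have size $q$ and are the orbits of the unipotent group fixing $P$. The set $O(P,0)$ is a star.

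\begin{lemma}\label{CB}
Suppose that a set of at most $2d+6$ points of $\PG(2,q)$ satisfies a relation $\sum_fc_fg(f)=0$ for all forms $g$ of degree $d$, with all $c_f\ne0$. Then the set lies on a conic.
\end{lemma}
\begin{proof}
We use \cite[Theorem 3.8]{Co}: for $m\ge2$, a set of fewer than $3m$ points imposing dependent conditions on forms of degree $m$ contains $m+2$ collinear points or $2m+2$ points on a conic.

Suppose that $2d+2$ of our points lie on a conic. Multiplying by its equation gives a relation of degree $d-2$ on the at most four other points, so there are none. Suppose instead that $d+2$ lie on a line. The at most $d+4$ other points satisfy a relation of degree $d-1$. If there are any, then $d+1$ of them lie on a second line. At most three points remain, with a relation of degree $d-2$, so none remains.
\end{proof}

\begin{lemma}\label{three}
Up to the action of $\PGL(2,q)$, the set $B$ is a star or one of
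\[B_1=\{\{x,x+1\}:x\in\F_q\},\qquad B_2=\{\{0,\infty\}\}\cup\{\{0,x\},\{\infty,x\}:\eta(x)=1\}.\]
\end{lemma}
\begin{proof}
Represent the points of $\PG(1,q)$ by the vectors $(x,1)$ and $(1,0)$. Let $C=(\eta(\det(a,b)))$ be the Paley conference matrix. It is symmetric, $C^2=qI$, and it commutes with the action of $G$ by signed permutation matrices. Its two eigenspaces afford the characters $\xi_\pm$ of degree $p$.

Consider the symmetric matrices modulo those that commute with $C$ and modulo the diagonal ones. The only diagonal matrices commuting with $C$ are the scalars, so this quotient affords $\xi_+\xi_--\St$. Its values on the identity and on unipotent, split and nonsplit elements are $(p-1)^2$, $-(p-1)/2$, $0$ and $1$. It is therefore the sum of the cuspidal characters.

Let $W_{ab}=C_{ab}$ if $\{a,b\}\in B$, and $W_{ab}=0$ otherwise. The passage from $\one_B$ to $W$ is linear and equivariant. So Lemma~\ref{cusp} gives a diagonal matrix $D$ with
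\begin{equation}\label{comm}
(W+D)C=C(W+D).
\end{equation}
The off-diagonal entries show that $D_{aa}-D_{bb}\in\Z$, so we may take $D$ integral. Then $C(W+D)C\equiv0\pmod q$.

Modulo $q$ we have $C_{ab}=\det(a,b)^h$, and the columns of $C$ span the binary forms of degree $h$. Hence $\sum_{a,b}(W+D)_{ab}\Phi(a,b)=0$ in $\F_q$ for every form $\Phi$ of bidegree $(h,h)$. Take $\Phi(a,b)=\det(a,b)^2g(f_{ab})$, where $g$ has degree $d$ and $f_{ab}(v)=\det(v,a)\det(v,b)$. As $Q(f_{ab})=\det(a,b)^2$, we obtain
\begin{equation}\label{null}
\sum_{\pm f\in B}g(f)=0\qquad\text{for all forms $g$ of degree $d$.}
\end{equation}
Since $q=2d+5$, Lemma~\ref{CB} shows that $B$ lies on a conic.

\medskip\noindent\textsf{Case 1: the conic is smooth.}
Parametrise $B$ projectively by $v(x)=v_0+xv_1+x^2v_2$, $x\in\F_q$. The polynomial $R(x)=Q(v(x))$ has degree at most four, and its values are nonzero squares. By \eqref{null}, the function $R^{-d/2}$ is orthogonal to all polynomials of degree at most $q-5$. So it agrees on $\F_q$ with a polynomial $R_1$ of degree at most three.

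But $R(x)^{-d/2}=\pm R(x)$ for each $x$. Hence $R^2=R_1^2$ identically, and $\deg R\le3$. Weil's bound for $\sum_x\eta(R(x))=q$, and the absence of roots, force $R$ to be constant. Thus $v_2$ is isotropic and orthogonal to $v_1$. The linear form polar to $v_2$ is a multiple of some $f\mapsto f(P)$, and it is constant on the $v(x)$. Therefore $B=O(P,y)$ with $y\ne0$, which is equivalent to $B_1$.

\medskip\noindent\textsf{Case 2: the conic consists of lines.}
Consider a line that is not a tangent. Its vectors with $Q=1$ can be written over $\F_{q^2}$ as $te+t^{-1}e'$ with $t^{2N}=1$, where $N=h$ or $h+1$. In particular it carries fewer than $q$ vertices. So if $B$ is collinear, it is a star.

Otherwise let the lines be $L$ and $L'$, and let $\ell'$ be an equation of $L'$. By \eqref{null},
\begin{equation}\label{line}
\sum_{\pm f\in B\setminus L'}\ell'(f)g(f)=0\qquad\text{for all forms $g$ of degree $d-1$.}
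\end{equation}
In particular $|B\setminus L'|\ge h-1$, and similarly $|B\setminus L|\ge h-1$.

Suppose that $L$ is not a tangent. Let $Y$ be the set of parameters $t$ belonging to $B\setminus L'$, and write $\ell'=\beta t+\gamma t^{-1}$ on $L$. By \eqref{line}, the odd function $\one_Y\ell'$ is orthogonal to $t^j$ for all odd $j$ with $|j|\le h-3$. So it equals $t^NE(t)$, where $E$ is a Laurent polynomial with exponents in $[-2,2]$. Then $E^2=\ell'^2$ at $|Y|\ge2(h-1)>8$ points, and so $E=\pm\ell'$ identically. Thus $t^N$ is constant on $Y$. This gives $|Y|\le N<2(h-1)$, a contradiction.

So both lines are tangents, and we may assume that every pair in $B$ contains $0$ or $\infty$. Put $Y=\{x\in\F_q^*:\{\infty,x\}\in B\}$ and $Y'=\{x\in\F_q^*:\{0,x\}\in B\}$. Both are nonempty proper subsets of $\F_q^*$. Equation \eqref{line} says that $\sum_{x\in Y}x^j=0$ for $1\le j\le h-2$. The complement of $Y$ in $\F_q^*$ has the same property.

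Let $Y_0$ be one of these two sets with $|Y_0|\le h$. By Newton's identities, $\prod_{x\in Y_0}(t-x)$ is $t^{h-1}-c$ or $t^h-c't-c$. The first is impossible, as $h-1\nmid2h$. In the second, $(c'x+c)^2=1$ on $Y_0$, so $c'=0$. Hence $Y$ is a coset of the squares. By the symmetry $x\mapsto1/x$, so is $Y'$, and then $\{0,\infty\}\in B$.

Suppose that $Y\ne Y'$. By \eqref{comm}, the diagonal of $D$ is constant on $Y$ and on $Y'$, and $(D_{yy}-D_{xx})\eta(x-y)=2$ for $x\in Y$ and $y\in Y'$. This is impossible, since $\sum_{y\in Y'}\eta(x-y)=0$. So $Y=Y'$, and $B$ is equivalent to $B_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{star}]
Since $\PGL(2,q)$ normalises $G$, it suffices to exclude $B=B_1$ and $B=B_2$. Averaging $|gA\cap B|=1$ over a coset of a unipotent group gives
\[\sum_{y\in\F_q/\pm}|A\cap O(P',y)|\,|B\cap O(P,y)|=q\]
for all nonzero vectors $P,P'$. Let $\theta\ne1,\eta$ be a character of $\F_q^*$ with $\theta(-1)=1$, and put $u_\theta^S(P)=\sum_{\pm f\in S}\theta(f(P))$. Replace $P'$ by $\lambda P'$, multiply by $\theta(\lambda^2)$ and sum over $\lambda\in\F_q^*$. The result is
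\begin{equation}\label{rank}
u^B_\theta(P)\,\overline{u^A_\theta(P')}+u^B_{\theta\eta}(P)\,\overline{u^A_{\theta\eta}(P')}=0.
\end{equation}

We check that the vectors $(u_\theta^B(P),u_{\theta\eta}^B(P))$ span $\C^2$. Write $J$ for Jacobi sums. For $B_2$ and $P=(t,1)$ with $t\ne0$,
\[u_\theta^B(P)=\theta(t)\sum_{x\in\F_q}(1+\eta(tx))\theta(1-x)=\theta\eta(t)J(\eta,\theta)\ne0.\]
So a square $t$ and a nonsquare $t$ give independent vectors.

For $B_1$, the points $\infty$ and $0$ give $(q,q)$ and $(J(\theta,\theta),J(\theta\eta,\theta\eta))$. Modulo a prime above $q$ we have $\theta(x)\equiv x^k$ with $0<k<2h$ and $k\ne h$. The sum $\sum_xx^k(1-x)^k$ vanishes in $\F_q$ if $k<h$, and equals $\pm\binom k{2h-k}\ne0$ if $k>h$. Thus exactly one of the two Jacobi sums vanishes modulo this prime, and the vectors are again independent.

By \eqref{rank}, $u_\theta^A=0$ for all these $\theta$. Reducing modulo a prime above $q$ gives
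\begin{equation}\label{des}
\sum_{\pm f\in A}f(P)^k=0\qquad(k=2,4,\dots,d;\ P\in\F_q^2).
\end{equation}
Restriction to the conic $Q=0$ identifies the forms of degree $k$ modulo $Q$ with the binary forms of degree $2k<q$. It takes the forms $f\mapsto f(P)^k$ to the $2k$th powers of linear forms, which span. Hence \eqref{des} and $|A|=p$ determine $\sum_{\pm f\in A}g(f)$ for every form $g$ of even degree at most $d$. In particular these sums are the same for all $G$-images of $A$.

The average size of the intersection of $A$ with one of its images is $p/q<1$. So some image $A'$ is disjoint from $A$. Apply Lemma~\ref{CB} to the $2p=2d+6$ points of $A\cup A'$, with coefficients $\pm1$. It shows that a nonzero quadratic form $g_0$ vanishes on $A$.

Choose coordinates over $\overline{\F}_q$ in which $Q$ is a sum of three squares, and regard quadratic forms as symmetric matrices. Let $\Delta$ be the Laplacian. The functional $p\Delta^2/120$ on quartic forms takes the value $p$ on $Q^2$, and vanishes on $Q\ell^2$ and $\ell^4$ for isotropic $\ell$. So it coincides with summation over $A$. For every quadratic form $g$ we therefore have
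\[0=\sum_{\pm f\in A}g_0(f)g(f)=\frac p{15}\big(\tr\,g_0\;\tr\,g+2\,\tr(g_0g)\big).\]
Thus $(\tr\,g_0)I+2g_0=0$. Taking traces gives $\tr\,g_0=0$, and then $g_0=0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We go through the cases of Theorem~\ref{class}.

(a) Let $\Ga$ be a metacirculant. Under the condition in row 1, 2 or 3, the graph shown there is vertex-transitive of prime order, and there are homomorphisms in both directions between it and $\Ga$. So it is $\Ga^*$. Conversely, suppose that $\Ga$ is not a core and that row 3 does not apply. Then Theorem~\ref{meta} gives a $G$-invariant partition. If its parts are the copies, row 1 applies. If its parts are the fibres, row 2 applies, with the chosen vertices forming a copy.

(b) If $U$ is empty or has $p$ elements, then $\Ga$ is a lexicographic product of circulants. It is thus a circulant, and is covered by (a). Otherwise Theorem~\ref{ms} gives row 4.

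(c) Theorems~\ref{small} and~\ref{circ} give rows 5 and 8. Theorem~\ref{spor}, with $p=7$ and $p=31$, gives row 7.

It remains to consider $\PSL(2,q)$ on pairs with $q>13$. Suppose that $\Ga$ is not a core. Any two stars meet, so by Theorem~\ref{star} the fibres cannot have size $q$. Hence $\Ga^*$ has order $q$. It is complete by Theorem~\ref{spor}, and its copies are the stars. So intersecting pairs are adjacent, and the classes of a $q$-colouring form a $1$-factorisation of $K_{q+1}$. Conversely, the condition in row 6 supplies a $q$-clique and a $q$-colouring. \qed

\medskip
Corollary~\ref{cor} follows. A proper core that is not complete can occur only in case (a), where Theorem~\ref{meta} applies. The partition it gives is invariant under the whole of $\Aut(\Ga)$.

\end{document}
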